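\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\tn}{\tilde{\nabla}}

\title{A flat connection on contact metric $(\kappa,\mu)$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the classification, due to Loiudice and Lotta, of the
simply connected, complete, non-Sasakian contact metric $(\kappa,\mu)$-spaces
as homogeneous manifolds. The $(\kappa,\mu)$ condition is rewritten as the
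Maurer--Cartan equation for a single matrix of $1$-forms. The model spaces,
their uniqueness and the bases of their canonical fibrations are all read off
from this matrix. No earlier result on the curvature, homogeneity or
classification of these spaces is used.
\end{abstract}

\maketitle

\section{Introduction}

Several classes of contact metric manifolds $(M,\varphi,\xi,\eta,g)$ are singled
out by the way the curvature acts on the Reeb field. Blair, Koufogiorgos and
Papantoniou \cite{BKP} considered the condition
\begin{equation}\label{km}
 R(X,Y)\xi=\kappa\big(\eta(Y)X-\eta(X)Y\big)+\mu\big(\eta(Y)hX-\eta(X)hY\big),
\end{equation}
where $h=\frac12\mathcal{L}_\xi\varphi$ and $\kappa,\mu$ are constants. Its
solutions are the \emph{contact metric $(\kappa,\mu)$-spaces}. One always has
$\kappa\le1$, with equality exactly in the Sasakian case. In this paper
$\kappa<1$.

Boeckx wrote down the full curvature tensor of these spaces and proved that they
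are locally homogeneous \cite{B1}. He then showed \cite{B2} that, in each
dimension, they are determined locally and up to $D$-homothetic deformation by
the number
\[
 I=\frac{1-\mu/2}{\sqrt{1-\kappa}}.
\]
The values $I>-1$ are realized by tangent sphere bundles of Riemannian space
forms. The others are realized by certain Lie groups \cite{B2}, and also by
tangent hyperquadric bundles of Lorentzian space forms \cite{LL1}.

Loiudice and Lotta \cite{LL2} gave a uniform description for $I\ne\pm1$. The
simply connected, complete spaces of dimension $2n+1$, and the bases of their
canonical fibrations $M\to M/\xi$, are the universal coverings of the spaces in
the following table, where $SO_o$ denotes the identity component.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\hline
Boeckx invariant & Model space & Base space\\ \hline
$I>1$ & $SO(n+2)/SO(n)$ & $SO(n+2)/(SO(n)\times SO(2))$\\ \hline
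$-1<I<1$ & $SO_o(n+1,1)/SO(n)$ & $SO_o(n+1,1)/(SO(n)\times SO_o(1,1))$\\ \hline
$I<-1$ & $SO_o(n,2)/SO(n)$ & $SO_o(n,2)/(SO(n)\times SO(2))$\\ \hline
\end{tabular}
\end{center}

\noindent
The three bases are, in this order, a complexification of $S^n$, a
para-complexification of $S^n$ and a complexification of $\mathbb{H}^n$. The
coverings are not mentioned in the arXiv version of \cite{LL2}, but they cannot
always be omitted (Remark~\ref{top}). The same model spaces occur among the
contact sub-Riemannian symmetric spaces of \cite{BFG}.

The proof in \cite{LL2} draws on Boeckx's curvature formula and on his
homogeneity and uniqueness theorems. It also uses the characterizations of
\eqref{km} by $CR$-symmetry \cite{DL} and by $\eta$-parallelism of $h$
\cite{BC}, and Bertram's theory of Jordan extensions \cite{Be}. The models can
be reached more quickly through the sphere and hyperquadric bundles, but one
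still needs \cite{B1,B2} to know that there are no others.

Our aim is to prove the classification directly from \eqref{km}, with none of
these tools. We first show that \eqref{km} is equivalent to two first order
equations for a coframe (Theorem~\ref{char}). These equations say that a certain
matrix of $1$-forms is flat, except possibly in one block, and the Bianchi
identity disposes of that block (Proposition~\ref{flat}). Integration then gives
a covering map onto the model (Theorem~\ref{main}). No case distinction is made
until the groups are named, so $I=\pm1$ is covered too, and Boeckx's homogeneity
and uniqueness theorems come out as consequences. The bases are treated in
Theorem~\ref{base}.

Some ingredients are not new. The connection $\tn$ below is the one given by
Boeckx's homogeneous structure \cite{B1}. It is also the bi-Legendrian
connection by which Cappelletti Montano and Di Terlizzi \cite{CD} characterized
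$(\kappa,\mu)$-spaces. Lemma~\ref{par}, which we prove afresh, is a variant of
their result and of the formulas for $\nabla\varphi$ and $\nabla h$ in
\cite{BKP}. Our constants $2p,2q$ are the Pang invariants computed in
\cite{CD,C}, whose signs were related to $I$ in \cite{C}. The integration step
is the classical development of a flat Cartan connection; see \cite{S}. What we
add is the matrix \eqref{matrix} and the observation that its flatness requires
no curvature computation.

\section{Preliminaries}

Manifolds are connected, and $\dim M=2n+1\ge3$. We use no factor $\frac12$ in
wedge products or exterior derivatives of $1$-forms. Thus a contact metric
structure in the sense of \cite{Bl} is defined by
\[
 \varphi^2=-\id+\eta\otimes\xi,\qquad \eta(\xi)=1,\qquad
 g(\varphi X,\varphi Y)=g(X,Y)-\eta(X)\eta(Y),
\]
together with $d\eta(X,Y)=2g(X,\varphi Y)$. We write $D=\ker\eta$, and $X_D$ for
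the component of $X$ in $D$. A \emph{$\varphi$-frame} is a local orthonormal
frame $(\xi,e_1,\dots,e_n,\varphi e_1,\dots,\varphi e_n)$. Its dual coframe is
written $(\eta,\alpha,\beta)$, where $\alpha$ and $\beta$ are columns of $n$
forms. The condition on $d\eta$ then becomes
\begin{equation}\label{contact}
 d\eta+2\alpha^T\wedge\beta=0 .
\end{equation}
A \emph{$D$-homothetic deformation} with constant $c>0$ keeps $\varphi$, and
multiplies $\eta$ and $g|_D$ by $c$.

Let $\nabla$ be the Levi-Civita connection, with curvature
$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. On every contact metric manifold
$h$ is symmetric and
\begin{equation}\label{basic}
 h\xi=0,\qquad h\varphi=-\varphi h,\qquad \nabla_\xi\varphi=0,\qquad
 \nabla_X\xi=-\varphi X-\varphi hX;
\end{equation}
see \cite[Chapter 6]{Bl}. We need nothing else from contact geometry. From
general differential geometry we use two facts.
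\begin{itemize}
\item[(A)] A principal bundle with a flat connection over a simply connected
manifold has a global horizontal section \cite[Chapter II, Corollary 9.2]{KN}.
\item[(B)] A local isometry between connected Riemannian manifolds whose domain
is complete is a covering map \cite[Chapter IV, Theorem 4.6]{KN}.
\end{itemize}
Finally, we shall make repeated use of the remark that underlies the uniqueness
of the Levi-Civita connection.

\begin{lemma}\label{braid}
A trilinear form $t$ which is symmetric in its first two arguments and
skew-symmetric in its last two is zero.
\end{lemma}

\begin{proof}
We have $t(x,y,z)=-t(x,z,y)=-t(z,x,y)$. Applying this three times gives $t=-t$.
\end{proof}

\section{A characterization by structure equations}

Fix $\kappa<1$ and $\mu\in\R$, and put
\begin{equation}\label{pq}
\begin{gathered}
 \lambda=\sqrt{1-\kappa},\\
 p=1-\tfrac{\mu}{2}+\lambda=\lambda(I+1),\qquad
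 q=1-\tfrac{\mu}{2}-\lambda=\lambda(I-1).
\end{gathered}
\end{equation}
The pairs $(\kappa,\mu)$ correspond bijectively to the pairs $(p,q)$ with $p>q$.
On any contact metric manifold, the formula
\[
 \tn_XY=(\nabla_XY)_D+\tfrac{\mu}{2}\,\eta(X)\varphi Y
\]
defines a metric connection on the vector bundle $D$. When applying $\tn$ to
$\varphi$ and $h$, we regard them as endomorphisms of $D$.

\begin{lemma}\label{par}
A contact metric manifold is a $(\kappa,\mu)$-space if and only if
$h^2=\lambda^2\id$ on $D$ and $\tn\varphi=\tn h=0$.
\end{lemma}

\begin{proof}
Throughout the proof $X,Y,Z\in D$. Condition \eqref{km} consists of the two
equations
\[
 \text{(i)}\quad R(X,\xi)\xi=\kappa X+\mu hX,\qquad\qquad
 \text{(ii)}\quad R(X,Y)\xi=0 .
\]
Put $A=\varphi+\varphi h=-\nabla\xi$, so that
$R(U,V)\xi=(\nabla_VA)U-(\nabla_UA)V$ for all vectors $U,V$.

By \eqref{basic} we have $(\nabla_XA)\xi=A^2X=h^2X-X$ and
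$\nabla_\xi A=\varphi\nabla_\xi h$. Moreover $\tn_\xi\varphi=0$ and
$\tn_\xi h=\nabla_\xi h+\mu\varphi h$. Therefore
\[
 R(X,\xi)\xi-\kappa X-\mu hX=(\lambda^2\id-h^2)X+\varphi(\tn_\xi h)X .
\]
The first operator on the right commutes with $\varphi$ and the second
anticommutes with it. So (i) holds if and only if $h^2=\lambda^2\id$ and
$\tn_\xi h=0$.

Next, $R(X,Y)\xi$ is orthogonal to $\xi$, so (ii) says that
\[
 C(X,Y,Z):=g((\nabla_XA)Y,Z)=g((\tn_XA)Y,Z)
\]
is symmetric in $X,Y$. This proves the ``if'' part. Write $C=F+S$, where
\[
 F(X,Y,Z)=g((\tn_X\varphi)Y,Z),\qquad S(X,Y,Z)=g((\tn_X(\varphi h))Y,Z).
\]
Here $F$ is skew-symmetric and $S$ is symmetric in $Y,Z$. For the converse it is
therefore enough to deduce $C=0$ from (i) and (ii).

The symmetric operator $\varphi h$ has square $\lambda^2\id$ and anticommutes
with $\varphi$. So $D$ is the orthogonal sum of its two eigenbundles, which are
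exchanged by $\varphi$. Let $E$ be either of them. Differentiating
$(\varphi h)^2=\lambda^2\id$ and $\varphi^2=-\id$, we get
\[
 S=0\ \text{ on } D\times E\times E,\qquad F(X,\varphi Y,Z)=F(X,Y,\varphi Z).
\]
On $E\times E\times E$ we thus have $C=F$, and this form vanishes by
Lemma~\ref{braid}. Since $F(X,\varphi Y,\varphi Z)=-F(X,Y,Z)$, we also have
$C=F=0$ on $E\times\varphi E\times\varphi E$. As $E$ was either eigenbundle, $C$
vanishes on $D\times E\times E$, and by symmetry on $E\times D\times E$. There
remains the case $X,Y\in E$, $Z\in\varphi E$. Then
\[
 C(X,Y,Z)=C(X,Y,Z)-C(X,Z,Y)=2F(X,Y,Z).
\]
Hence the form $(X,Y,W)\mapsto C(X,Y,\varphi W)$ on $E$ is symmetric in $X,Y$
and skew-symmetric in $Y,W$. It too vanishes by Lemma~\ref{braid}.
\end{proof}

In particular, on a $(\kappa,\mu)$-space the eigenbundles $D(\lambda)$ and
$D(-\lambda)=\varphi D(\lambda)$ of $h$ have rank $n$ and are $\tn$-parallel.

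\begin{theorem}\label{char}
A contact metric manifold is a $(\kappa,\mu)$-space if and only if near each
point there are a $\varphi$-frame and an $\so(n)$-valued $1$-form $\omega$ such
that
\begin{equation}\label{se}
 d\alpha+\omega\wedge\alpha=q\,\eta\wedge\beta,\qquad
 d\beta+\omega\wedge\beta=-p\,\eta\wedge\alpha .
\end{equation}
In that case one can take for $e=(e_1,\dots,e_n)$ any local orthonormal frame of
$D(\lambda)$, and for $\omega$ the connection form of $\tn$ in the frame $e$.
\end{theorem}

\begin{proof}
Define the torsion of a connection $\nabla'$ on $D$ by
$T'(U,V)=\nabla'_UV_D-\nabla'_VU_D-[U,V]_D$. By \eqref{basic}, the torsion of
$\tn$ is given, for $X,Y\in D$, by
\begin{equation}\label{t1}
 \tilde T(X,Y)=0,\qquad
 \tilde T(\xi,Y)=\nabla_Y\xi+\tfrac\mu2\varphi Y
 =-(1-\tfrac\mu2)\varphi Y-\varphi hY .
\end{equation}
Given a $\varphi$-frame and a form $\omega$, let $\nabla'$ be the metric
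connection on $D$ with $\nabla'\varphi=0$ and
$\nabla'e_j=\sum_i\omega_{ij}e_i$. Define $h'$ by $h'e_j=\lambda e_j$ and
$h'\varphi e_j=-\lambda\varphi e_j$; it is $\nabla'$-parallel. The left-hand
sides of \eqref{se} are the components of $T'$. Hence \eqref{se} is equivalent
to
\begin{equation}\label{t2}
 T'(X,Y)=0,\qquad T'(\xi,Y)=-(1-\tfrac\mu2)\varphi Y-\varphi h'Y .
\end{equation}

On a $(\kappa,\mu)$-space, choose $e$ and $\omega$ as in the statement. Then
$h'=h$, and $\nabla'=\tn$ by Lemma~\ref{par}, so \eqref{t2} is \eqref{t1}.

Conversely, assume \eqref{t2}. The $1$-form $\Delta=\nabla'-\tn$ takes values in
the skew-symmetric endomorphisms of $D$. Subtracting \eqref{t1} gives
$\Delta_XY=\Delta_YX$ and $\Delta_\xi=\varphi h-\varphi h'$. The first equation
forces $\Delta_X=0$, by Lemma~\ref{braid}. The second shows that $\Delta_\xi$ is
symmetric, hence zero. So $\tn=\nabla'$ and $h=h'$, and Lemma~\ref{par} applies.
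\end{proof}

\section{Homogeneous model spaces}

Let $N=\diag(2p,2q,1,\dots,1)$, of order $n+2$, and let $\g=N\cdot\so(n+2)$.
This is a Lie algebra, because $[NU,NV]=N(UNV-VNU)$ and $UNV-VNU$ is
skew-symmetric when $U,V$ are. Its elements are the matrices
\begin{equation}\label{matrix}
 m(s,v,w,u)=
 \begin{pmatrix}
  0&-ps&-2p\,v^T\\
  qs&0&-2q\,w^T\\
  v&w&u
 \end{pmatrix},\qquad s\in\R,\quad v,w\in\R^n,\quad u\in\so(n).
\end{equation}
The matrix determines $s$, since $p$ and $q$ are not both zero.

\begin{proposition}\label{flat}
Let $(\eta,\alpha,\beta)$ be a coframe, let $\omega$ be an $\so(n)$-valued
$1$-form, and put $\Theta=m(\eta,\alpha,\beta,\omega)$. Then \eqref{contact} and
\eqref{se} hold if and only if $d\Theta+\Theta\wedge\Theta=0$.
\end{proposition}

\begin{proof}
The form $\Omega=d\Theta+\Theta\wedge\Theta$ is $\g$-valued. Computing its first
two columns, we find
\[
 \Omega=m\big(d\eta+2\alpha^T\wedge\beta,\ \
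 d\alpha+\omega\wedge\alpha-q\,\eta\wedge\beta,\ \
 d\beta+\omega\wedge\beta+p\,\eta\wedge\alpha,\ \ \Omega_0\big)
\]
for some $\so(n)$-valued $2$-form $\Omega_0$. So we only have to show that
$\Omega=m(0,0,0,\Omega_0)$ implies $\Omega_0=0$. The first two columns of the
Bianchi identity $d\Omega=\Omega\wedge\Theta-\Theta\wedge\Omega$ then read
\[
 \Omega_0\wedge\alpha=0,\qquad \Omega_0\wedge\beta=0 .
\]
Fix $Y\in\ker\alpha$. The first equation gives
$\Omega_0(Y,X)\alpha(Z)=\Omega_0(Y,Z)\alpha(X)$ for all vectors $X,Z$. Thus
Lemma~\ref{braid} applies to
\[
 (X,Z,W)\longmapsto\langle\Omega_0(Y,X)\alpha(Z),\alpha(W)\rangle .
\]
Since $\alpha$ maps onto $\R^n$, we get $\Omega_0(Y,\cdot)=0$. The second
equation gives the same for $Y\in\ker\beta$, and the two kernels span the
tangent space.
\end{proof}

Let $G$ be the connected matrix group with Lie algebra $\g$, and let
$K\subset G$ be the subgroup $SO(n)$ in the lower right block. Identify the
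tangent space of $G/K$ at the origin $o$ with the space of triples $(s,v,w)$, on
which $k\in K$ acts by $(s,v,w)\mapsto(s,kv,kw)$. The tensors
\begin{equation}\label{model}
\begin{gathered}
 \xi=(1,0,0),\qquad \eta(s,v,w)=s,\qquad \varphi(s,v,w)=(0,-w,v),\\
 g\big((s,v,w),(s,v,w)\big)=s^2+|v|^2+|w|^2
\end{gathered}
\end{equation}
are $K$-invariant, so they extend to $G$-invariant tensor fields on $G/K$.

\begin{theorem}\label{main}
With the structure \eqref{model}, $G/K$ is a complete contact metric
$(\kappa,\mu)$-space. Every simply connected, complete contact metric
$(\kappa,\mu)$-space of dimension $2n+1$ is isomorphic to its universal
covering.
\end{theorem}

\begin{proof}
Let $\Phi$ be a smooth map into $G$, write
$\Phi^{-1}d\Phi=m(\eta,\alpha,\beta,\omega)$, and let $f=\Phi K$ be the induced
map into $G/K$. For a tangent vector $X$ at a point $x$,
\begin{equation}\label{df}
 f_*X\ \text{ is the translate by $\Phi(x)$ of }\
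 (\eta(X),\alpha(X),\beta(X))\in T_o(G/K).
\end{equation}

Take first for $\Phi$ a local section of $G\to G/K$, so that $f$ is the
identity. By \eqref{df}, $(\eta,\alpha,\beta)$ is the coframe of a
$\varphi$-frame for \eqref{model}. The Maurer--Cartan equation and
Proposition~\ref{flat} give \eqref{contact} and \eqref{se}. Hence $G/K$ is a
contact metric manifold, and a $(\kappa,\mu)$-space by Theorem~\ref{char}. It is
complete because it is Riemannian homogeneous.

Now let $M$ be a simply connected, complete $(\kappa,\mu)$-space. Orient
$D(\lambda)$, and let $P$ be the $K$-bundle of its positive orthonormal frames.
By Theorem~\ref{char} and Proposition~\ref{flat}, each local section $e$ of $P$
gives a form $\Theta_e=m(\eta,\alpha,\beta,\omega)$ with
$d\Theta_e+\Theta_e\wedge\Theta_e=0$. If $k$ is a $K$-valued function, passing
from $e$ to $ek$ changes $\alpha,\beta,\omega$ into $k^{-1}\alpha$,
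$k^{-1}\beta$, $k^{-1}\omega k+k^{-1}dk$. That is,
\[
 \Theta_{ek}=k^{-1}\Theta_ek+k^{-1}dk .
\]
So the $\Theta_e$ are the local forms of a flat connection on the $G$-bundle
$P\times_KG$. By (A) it has a horizontal section $\sigma$. Define the $G$-valued
function $\Phi_e$ by $e=\sigma\Phi_e$. Then
\[
 \Phi_e^{-1}d\Phi_e=\Theta_e,\qquad \Phi_{ek}=\Phi_ek .
\]
By the second identity, the maps $\Phi_eK$ fit together to a map
$f\colon M\to G/K$. By the first identity and \eqref{df}, $f$ is a local
isomorphism of contact metric structures. By (B), it is a covering.
\end{proof}

Naming the group gives the classification of \cite{LL2}.

\begin{corollary}\label{list}
Each of the following spaces carries a one-parameter family of invariant contact
metric $(\kappa,\mu)$-structures, parametrized by the Boeckx invariant:
\begin{itemize}
\item[a)] $SO_o(n,2)/SO(n)$, with $I\in\,]-\infty,-1[$;
\item[b)] $SO(n+2)/SO(n)$, with $I\in\,]1,+\infty[$;
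\item[c)] $SO_o(n+1,1)/SO(n)$, with $I\in\,]-1,1[$.
\end{itemize}
Up to a $D$-homothetic deformation, every simply connected, complete,
non-Sasakian $(\kappa,\mu)$-space of dimension $2n+1$ with $I\neq\pm1$ is the
universal covering of exactly one member of these families.
\end{corollary}

\begin{proof}
For $I\ne\pm1$ the matrix $N$ is invertible, and $\g$ consists of the matrices
$U$ such that $N^{-1}U$ is skew-symmetric. So $G$ is the identity component of
the orthogonal group of the form $N^{-1}$. By \eqref{pq}, this form has two,
zero and one negative eigenvalues in cases a), b) and c) respectively. Rescaling
the first two coordinates makes $G$ the standard group and leaves $K$ unchanged.
The families are given by Theorem~\ref{main} with $(p,q)=(I+1,I-1)$.

A $D$-homothetic deformation preserves completeness and replaces
$(\eta,\alpha,\beta)$ by $(c\eta,\sqrt c\,\alpha,\sqrt c\,\beta)$. By
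Theorem~\ref{char} it replaces $(p,q)$ by $(p/c,q/c)$. It therefore preserves
$I$, and for $c=\lambda$ it yields the pair $(I+1,I-1)$. The last assertion now
follows from Theorem~\ref{main}.
\end{proof}

\begin{remark}
Theorem~\ref{main} includes the values $I=\pm1$. Then one of the first two rows
of \eqref{matrix} vanishes, and $G$ is the group of motions
$SO(n+1)\ltimes\R^{n+1}$ for $I=1$, or $SO_o(n,1)\ltimes\R^{n+1}$ for $I=-1$.
Also, completeness was used only to apply (B). Thus every non-Sasakian
$(\kappa,\mu)$-space is locally isomorphic to $G/K$, which recovers the local
homogeneity and uniqueness theorems of \cite{B1,B2}.
\end{remark}

\section{The base space of the canonical fibration}

Assume $I\ne\pm1$, that is, $pq\ne0$. Put $\xi_0=m(1,0,0,0)$ and
\[
 \mathfrak h=\R\xi_0\oplus\so(n),\qquad
 \bb=\{m(0,v,w,0)\},\qquad \g=\mathfrak h\oplus\bb .
\]
We write the elements of $\bb\cong D_o$ as pairs $(v,w)$. By the proof of
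Theorem~\ref{char}, the eigenspaces $D_o(\pm\lambda)$ are $\bb_+=\{(v,0)\}$ and
$\bb_-=\{(0,w)\}$. The group $L=\exp\R\xi_0$ acts on the first two coordinates,
as $SO(2)$ if $pq>0$ and as $SO_o(1,1)$ if $pq<0$. It commutes with $K$, and
$H=K\times L$ is closed in $G$.

We recall the terminology of \cite{Be,LL2}. The Lie triple product of a
symmetric space $G/H$ is $[X,Y,Z]=[[X,Y],Z]$ on $\bb$. An $\Ad(H)$-invariant
complex or para-complex structure $J$ on $\bb$ is \emph{twisted} if
$[JX,Y,Z]=-[X,JY,Z]$. It makes $G/H$ a \emph{(para-)complexification} of a
symmetric space $\Sigma$ if some involutive automorphism of the triple system
$\bb$ anticommutes with $J$ and has the triple system of $\Sigma$ as its fixed
set. Finally, an invariant $J$ is \emph{standard} if
\begin{equation}\label{standard}
 J=a\varphi\ \text{ on }\bb_+,\qquad
 J=\varepsilon a^{-1}\varphi\ \text{ on }\bb_- ,
\end{equation}
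with $a>0$. Here $\varepsilon=1$ in the complex case and $\varepsilon=-1$ in the
para-complex case.

\begin{theorem}\label{base}
Let $M$ be a simply connected, complete, non-Sasakian contact metric
$(\kappa,\mu)$-space with $I\ne\pm1$. Then $M/\xi$ is the universal covering of
the symmetric space $G/H$, which is the base space listed in the Introduction.
It has exactly one standard structure. This is complex for $|I|>1$ and
para-complex for $|I|<1$, with $a=\sqrt{|I+1|/|I-1|}$. It is twisted, and it
makes $G/H$ a (para-)complexification of $S^n$ if $I>-1$, and of $\mathbb H^n$
if $I<-1$.
\end{theorem}

\begin{proof}
The Reeb flow of $G/K$ is $xK\mapsto x\exp(t\xi_0)K$, so its orbit space is
$G/H$. Let $\tilde G$ be the universal covering group of $G$, and let $K',H'$ be
its connected subgroups with Lie algebras $\so(n),\mathfrak h$. Then
$M=\tilde G/K'$ by Theorem~\ref{main}, and in the same way $M/\xi=\tilde G/H'$,
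which is the universal covering of $G/H$. Conjugation by
$\diag(-1,-1,1,\dots,1)$ is an involution of $G$ which fixes $H$ and acts as
$-\id$ on $\bb$. Hence $G/H$ is symmetric.

By \eqref{matrix} and \eqref{standard},
\[
 \ad\xi_0\,(v,w)=(-qw,\,pv),\qquad J(v,w)=(-\varepsilon a^{-1}w,\,av).
\]
The map $J$ always commutes with $\Ad(K)$. So it is invariant exactly when it
commutes with $\ad\xi_0$, that is, when
\[
 \varepsilon a^2=\frac pq=\frac{I+1}{I-1}.
\]
This determines $\varepsilon$ and $a$, and gives $J=(a/p)\ad\xi_0$. Since
$\xi_0$ is central in $\mathfrak h\supset[\bb,\bb]$, we have
$[JX,Y]+[X,JY]=(a/p)[\xi_0,[X,Y]]=0$. Thus $J$ is twisted.

Conjugation by $\diag(1,-1,1,\dots,1)$ is an automorphism of $\g$ acting on
$\bb$ by $(v,w)\mapsto(v,-w)$. It anticommutes with $J$, and its fixed set in
$\bb$ is $\bb_+\cong\R^n$. There \eqref{matrix} gives
\[
 [x,y,z]=-2p\big(\langle y,z\rangle x-\langle x,z\rangle y\big).
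\]
This is the triple system of the space form of curvature $2p=2\lambda(I+1)$.
\end{proof}

\begin{remark}
In \cite{LL2} the symmetric structure of the base is defined by means of the
full automorphism group of $M$. It agrees with ours. Indeed, automorphisms
preserve $\varphi$ and $h$, so the isotropy group embeds in $O(n)$, and the
automorphism group has dimension at most $2n+1+\dim O(n)=\dim\g$. As $\g$ acts
effectively, it is the Lie algebra of that group. Moreover, any
$\mathfrak h$-invariant complement of $\mathfrak h$ contains $[\xi_0,\g]=\bb$,
so it equals $\bb$.
\end{remark}

\begin{remark}\label{top}
For $I>1$ the model $G/K$ is the Stiefel manifold of orthonormal $2$-frames in
$\R^{n+2}$. By the Cartan decomposition of $G$, it is diffeomorphic to
$S^n\times\R^{n+1}$ for $|I|<1$, and to $S^1\times\R^{2n}$ for $I<-1$. So in the
first two rows of the table the models are simply connected when $n\ge2$. In the
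third row they never are, and $M$ is diffeomorphic to $\R^{2n+1}$. The bases in
the table are simply connected, except when $n=1$ and $|I|<1$.
\end{remark}

\end{document}
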